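\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand*{\fr}{d_\mathrm{F}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\bO}{\mathcal{O}}
\newcommand*{\tO}{\tilde{\mathcal{O}}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\opt}{\mathrm{opt}}

\title{Map-Matching Queries under Fréchet Distance\\ without the Spanner Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map-matching query asks for the path in a preprocessed geometric graph that is closest to a given polygonal curve under the Fréchet distance.
Low density is a well-supported model for road networks, but sublinear query time has so far needed an extra assumption, such as the graph being a spanner.
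We show that low density alone is enough.
For a low-density graph of complexity~\(n\), we give a data structure of size \(\tO(n)\) that answers \((1+\eps)\)-approximate queries for arbitrary curves with \(m\) vertices in \(\tO(mn^{2/3})\) time, and in \(\tO(m\sqrt n)\) time if the graph has no crossings.
It can also report the path.
The bounds hide factors polylogarithmic in the range of the coordinates.
Both exponents are conditionally optimal, even for any constant approximation factor and any polynomial preprocessing time: \(1/2\) under the Orthogonal Vectors Hypothesis, and \(2/3\) for combinatorial data structures under the combinatorial clique conjecture.
\end{abstract}

\section{Introduction}\label{sec:intro}
Vehicles and phones constantly record where they are.
The recorded tracks rarely lie on the road map, since the samples are noisy and may be far apart.
\emph{Map matching} repairs a track by replacing it with a similar path in the road network.
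We model the track as a polygonal curve with \(m\) vertices and the network as a geometric graph in the plane with \(n\) vertices and edges, and we measure similarity by the \emph{Fréchet distance}~\cite{altgodau}.

Alt, Efrat, Rote, and Wenk~\cite{aerw} solve this problem in \(mn\) time, up to logarithmic factors.
Gudmundsson, Seybold, and Wong~\cite{gsw} give evidence that no polynomial improvement is possible, even for planar graphs and after preprocessing.
Faster methods therefore rely on \emph{realistic input} assumptions.
One is \emph{\(c\)-packedness}, which bounds the total edge length in a disk by \(c\) times its radius; it fails already for a street grid.
The following weaker assumption allows grids, dead ends, and bridges, and it has been confirmed on the networks of several cities~\cite{chen}.

\begin{definition}
A geometric graph has \emph{\(\lambda\)-low density}~\cite{stappen} if each disk meets at most \(\lambda\) edges that are at least as long as its diameter.
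\end{definition}

The known fast algorithms for such graphs also restrict the curve.
Chen, Driemel, Guibas, Nguyen, and Wenk~\cite{chen} approximate the distance in near-linear time when the curve is \(c\)-packed.
Conradi, van der Hoog, Uldahl, and Rotenberg~\cite{conradi} and Deryckere, Gudmundsson, van Renssen, and Wong~\cite{deryckere} recently did so when the curve has low density, and the latter also treat \(c\)-packed curves in arbitrary graphs.

These algorithms read the whole map for every curve.
Whether one can instead preprocess the map and answer queries in time sublinear in~\(n\) was asked by Chen et al.~\cite{chen} and by Gudmundsson and Smid~\cite{gs}.
Gudmundsson et al.~\cite{gsw} achieve this for \(c\)-packed graphs.
Buchin, Buchin, Gudmundsson, Popov, and Wong~\cite{bbgpw} achieve it for low-density graphs that are also \emph{\(t\)-spanners}, meaning that graph distances exceed Euclidean distances by a factor of at most~\(t\).
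Up to logarithmic factors, their structure has size \(n^{3/2}\), is built in time \(n^{5/2}\), and has query time \(m\sqrt n\), with a further factor of up to~\(t^8\).
However, rivers, mountains, and cul-de-sacs make \(t\) large in many road networks~\cite{gw}.
Buchin et al.\ ask whether a weaker assumption suffices, and whether lower bounds can be shown.
We answer both questions for the class of all low-density graphs, for the following problem.

\begin{problem}\label{prob:main}
Preprocess a geometric graph~\(P\) so that, for a query polygonal curve~\(Q\), we can
\begin{enumerate}
\item compute \(\opt=\min_\pi\fr(\pi,Q)\), taken over the paths \(\pi\) of~\(P\), and
\item report a path that attains this value.
\end{enumerate}
An \emph{\(\alpha\)-approximation} returns a value \(\hat r\in[\opt,\alpha\cdot\opt]\) and a path at distance at most \(\hat r\) from~\(Q\).
\end{problem}

Our results go beyond the earlier work in three ways:
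\begin{itemize}
\item we assume only low density of the graph, and nothing about the shape of the curve;
\item we need only near-linear space and subquadratic preprocessing time;
\item we give matching conditional lower bounds, which show that the cost of a query depends on whether edges may cross.
\end{itemize}

In a spanner, a query vertex can be matched to only a constant number of essentially different places.
Without that property there can be \(\sqrt n\) such places, and testing all pairs for one query edge would already take linear time.
We therefore move the whole set of reachable places at once.
Near the ends of a query edge we explore a contracted graph, and we cross the rest by multiplying with a few precomputed Boolean matrices.
Balancing the two costs gives the exponent~\(2/3\).
Without crossings, the matrices have enough structure to be applied in time near-linear in their number of rows and columns, which gives the exponent~\(1/2\).
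Throughout, \(\tO(\cdot)\) hides factors polynomial in \(\lambda\), \(1/\eps\), \(\log n\), and \(\log U\), where \(U\) bounds the coordinates.

\begin{theorem}\label{thm:main}
Let \(P\) be a \(\lambda\)-low-density graph of complexity~\(n\) and let \(0<\eps<1\).
Suppose that the vertices of \(P\) and of the queries have integer coordinates in \([0,U]\).
There is a data structure of size \(\tO(n)\), built in \(\tO(n^{3/2})\) expected time, that gives a \((1+\eps)\)-approximation for Problem~\ref{prob:main}.
A distance query takes \(\tO(mn^{2/3})\) time, or \(\tO(m\sqrt n)\) time if \(P\) is plane.
Reporting a path with \(\ell\) edges takes \(\tO(m+\ell)\) further time.
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix \(\alpha\ge1\) and \(\beta,\gamma>0\).
Consider a data structure with polynomial preprocessing time that \(\alpha\)-approximates \(\opt\) on \(\bO(1)\)-low-density graphs, for queries with \(m=\Theta(n^\beta)\) and for integer coordinates bounded by \(n^{\bO(1)}\).
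\begin{enumerate}
\item If its query time on plane graphs is \(\bO(mn^{1/2-\gamma})\), then the Orthogonal Vectors Hypothesis is false.
\item If its query time on all these graphs is \(\bO(mn^{2/3-\gamma})\) and it is combinatorial, then the combinatorial clique conjecture is false.
\end{enumerate}
\end{theorem}

Queries in Theorem~\ref{thm:main} are deterministic and use no parametric search.
For real coordinates in \([0,U]\), the same bounds hold with an additional additive error of~\(1/U\).
Even for a single query with \(m=n\), the total time is \(\tO(n^{5/3})\); to our knowledge, no subquadratic \((1+\eps)\)-approximation was known for an arbitrary curve in a low-density graph.
In two respects the structure of Buchin et al.~\cite{bbgpw} remains stronger on spanners: it does not depend on~\(U\), and its query exponent is \(1/2\) also when edges cross.

Several of our ingredients have precedents.
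Precomputing answers for rounded segments goes back to Driemel and Har-Peled~\cite{jaywalk} and is used in~\cite{bbgpw,gsw}.
Square-root bounds for simplified low-density objects appear in~\cite{conradi,deryckere,dhw,gw}.
We use a shifted dissection in the manner of Arora~\cite{arora}, and we cut segments into dyadic pieces as in the fast discrete Radon transform~\cite{brady}.
Matrix searching~\cite{smawk} is a standard tool for planar shortest paths~\cite{fr}, although our matrices satisfy only half of the usual path-exchange property.
The lower bounds are geometric versions of reductions to string matching in graphs~\cite{equi} and to acceptance by automata~\cite{abbk,bgkl}; Conradi et al.~\cite{conradi} also obtain low density by drawing a scaled instance on a grid.

Section~\ref{sec:prelims} sets up the grids and the contracted graph.
Section~\ref{sec:sp} builds the matrices, which describe nearly straight paths across a vertical slab.
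Section~\ref{sec:segm} uses them to handle one arbitrary segment, and Section~\ref{sec:mmq} handles a whole curve.
Section~\ref{sec:lower} proves the lower bounds.

\section{Preliminaries}\label{sec:prelims}
The vertices of \(P=(V,E)\) are distinct points, its edges are undirected straight segments, and \(n=|V|+|E|\).
The graph is \emph{plane} if edges meet only in common endpoints.
As in~\cite{bbgpw,gsw}, a \emph{path} starts and ends at vertices and turns only at vertices, but it may repeat vertices and edges.
Applying low density to a tiny disk shows that all degrees are at most~\(\lambda\).

A \emph{matching} of two curves is a simultaneous monotone traversal of both, and \(\fr\) is the minimum over all matchings of the largest distance between matched points.
We use the triangle inequality for \(\fr\), and the fact that matchings can be concatenated, at the larger of their two costs.
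For segments, which may be single points,
\begin{equation}\label{eq:seg}
\fr(pq,p'q')=\max(\|p-p'\|,\|q-q'\|)\,.
\end{equation}

We work on the real RAM with the floor function.
Until the final proof of Section~\ref{sec:mmq}, coordinates are arbitrary reals in \([0,U]\), where \(U=2^g\) and \(g\ge1\).
Let \(J\) be the least power of two with \(J\ge128g/\eps\), so \(J=\tO(1)\).

\paragraph{Shifted grids.}
Fix a shift \(\xi\in[0,U)^2\).
For \(D\in\{1,2,4,\dots,U\}\), let \(\cL_D\) consist of the lines \(x\in\xi_1+D\Z\) and \(y\in\xi_2+D\Z\).
We call its squares \emph{\(D\)-cells} and their sides \emph{\(D\)-sides}.
For a vertex~\(v\), let \(\psi_D(v)=D/\mathrm{dist}(v,\cL_D)\), which is at least~\(2\).

\begin{lemma}\label{lem:shift}
In \(\tO(n)\) expected time we can find a shift such that no vertex lies on a grid line and \(\sum_{v\in V}\psi_D(v)=\tO(n)\) for every~\(D\).
\end{lemma}
\begin{proof}
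For a uniformly random shift, \(\Pr[\psi_D(v)>z]\le4/z\).
Let \(Z=16n(g+1)\).
With probability at least \(3/4\), all values \(\psi_D(v)\) are at most~\(Z\).
Each \(\min(\psi_D(v),Z)\) has expectation \(\bO(\log Z)\), so with probability at least \(3/4\) their sum over all \(v\) and \(D\) is \(\bO(ng\log Z)\).
We repeat until both events hold.
\end{proof}

We keep this shift from now on.
Let \(b(I)\) be the number of edges that meet a segment~\(I\).

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item If \(I\) lies on a line of \(\cL_D\) and \(|I|\le D\), then \(b(I)=\tO(1+\sqrt{n|I|/D})\).
\item For any set \(\mathcal I\) of \(D\)-sides, \(\sum_{I\in\mathcal I}b(I)^2=\tO(|\mathcal I|+n)\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(I\) be as in the first part, and let \(\Psi\) be the sum of \(\psi_D(v)\) over the vertices within distance \(D\) of~\(I\).
Take \(0<l\le|I|\).
We can cover \(I\) with at most \(2|I|/l\) disks of diameter~\(l\), so it meets at most \(2\lambda|I|/l\) edges of length at least~\(l\).
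A shorter edge that meets \(I\) has an endpoint \(v\) within distance \(l\) of~\(I\), so \(\psi_D(v)\ge D/l\).
There are at most \(\Psi l/D\) such endpoints, and thus at most \(\lambda\Psi l/D\) such edges.
Choosing \(l=|I|\) if \(\Psi|I|\le D\), and \(l=\sqrt{|I|D/\Psi}\) otherwise, gives
\[b(I)\le3\lambda\max\big(1,\sqrt{\Psi|I|/D}\big)\,.\]
Both parts now follow from Lemma~\ref{lem:shift}, since a vertex is within distance \(D\) of \(\bO(1)\) \(D\)-sides.
\end{proof}

\paragraph{Contracted graph.}
Fix a \emph{scale} \(\delta\in\{1,2,4,\dots,U\}\).
An edge is \emph{cut} if its endpoints lie in different \(\delta\)-cells.
The components that remain after deleting the cut edges are the \emph{clusters}.
In each cluster we choose a vertex as its \emph{hub}, and a spanning tree rooted there.

The directed graph \(H\) has a node for every hub.
For each cut edge and each of its two directions \((v,w)\), it has a chain of three \emph{arcs}: from the hub of \(v\) to a new copy of~\(v\), then to a new copy of~\(w\), and then to the hub of~\(w\).
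Arcs are straight segments, possibly of length zero.
A \emph{route} is a curve that follows arcs in their direction and changes arcs only at nodes; it may start and end inside an arc.
We store the arcs in a dictionary by the \(\delta\)-cell of their tail.

\begin{lemma}\label{lem:contract}
\begin{enumerate}
\item Every path of \(P\) that uses a cut edge is within Fréchet distance \(\sqrt2\delta\) of a hub-to-hub route.
Conversely, a hub-to-hub route that uses an arc can be turned into such a path in time linear in the number of edges of the path.
\item Any \(N\) \(\delta\)-cells together contain the tails of \(\tO(\sqrt{nN})\) arcs.
\item A disk of radius \(\tO(\delta)\) meets \(\tO(\sqrt n)\) arcs.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, let the path and the route use the same sequence of cut edges.
Before, between, and after these edges, both curves stay in a common cell of diameter \(\sqrt2\delta\).
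To obtain the path, join consecutive cut edges in the spanning tree of their common cluster, by climbing from both ends using stored depths.

The number of tails in a cell is at most three times the sum of \(b(I)\) over its sides, and it is zero if the cell has no vertex.
So the second part follows from Lemma~\ref{lem:count} and the Cauchy--Schwarz inequality, applied to at most \(4\min(N,n)\) sides.

Arcs of length at least \(2\delta\) are copies of edges, so \(\tO(1)\) of them meet the disk by low density.
The other arcs that meet it have their tails in \(\tO(1)\) cells.
\end{proof}

\paragraph{Sweeps.}
We recall the free-space propagation of Alt et al.~\cite{aerw} in the form we need.
Fix a segment~\(s\), parametrised affinely by \emph{time}, and a threshold~\(\rho\).
A \emph{state} \((e,z,t)\) consists of an arc~\(e\), a point \(z\) on~\(e\), and a time~\(t\).
It is \emph{free} if \(\|z-s(t)\|\le\rho\).
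We write \((e,z,t)\to_\rho(e',z',t')\) if \(t\le t'\) and some route from \(z\) on \(e\) to \(z'\) on \(e'\) is within distance \(\rho\) of \(s[t,t']\).

A set \(S\) of free states \emph{covers} a free state \((e,z',t')\) if it contains some \((e,z,t)\) with \(t\le t'\) and \(z\) not after \(z'\) along~\(e\).
In that case \((e,z,t)\to_\rho(e,z',t')\) by~\eqref{eq:seg}.

Given \(S\) and a set \(X\) of nodes with a constant-time membership test, a \emph{sweep} runs Dijkstra's algorithm on times.
Every state \((e,z,t)\in S\) whose arc has its head \(w\) in \(X\) \emph{offers} to \(w\) the earliest time \(t'\ge t\) with \(\|w-s(t')\|\le\rho\), if there is one.
We repeatedly take the unprocessed node \(w\) with the smallest offer~\(t_w\).
For every arc \(e'\) leaving \(w\), we add \((e',w,t_w)\) to~\(S\), record the offering state as its \emph{predecessor}, and let it make its own offer.

\begin{lemma}\label{lem:sweep}
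After the sweep, \(S\) covers a state \(\sigma'\) if and only if \(\sigma\to_\rho\sigma'\) for some initially covered state~\(\sigma\), by a route that changes arcs only at nodes of~\(X\).
The sweep takes \(\tO(|S|+N)\) time and adds at most \(N\) states, at most one per arc, where \(N\) counts the arcs whose tail is in \(X\) and within distance \(\rho\) of~\(s\).
\end{lemma}
\begin{proof}
If \(\sigma'\) is covered, following the predecessors gives a route and, by~\eqref{eq:seg}, a matching.
For the converse, an offer is never earlier than the state that makes it, so \(t_w\) is the smallest of all offers ever made to~\(w\).
Suppose a matched route reaches \(w\in X\) at time \(t''\) in a covered state.
The covering state offers \(w\) a time of at most~\(t''\), so \(t_w\le t''\), and the states of the route on its next arc are covered too.
The claim follows by induction along the route.
The bounds are those of Dijkstra's algorithm.
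\end{proof}

\section{Straight Path Queries}\label{sec:sp}
In this section we fix a scale \(\delta\) and precompute how routes can cross a vertical slab while following a segment.
Let \(D_0=4J\delta\).
A \emph{slab} of width~\(D\), with \(D_0\le D\le U\), is the closed region between two consecutive vertical lines of~\(\cL_D\).
A \emph{portal} is a point at which an arc crosses a vertical line of \(\cL_\delta\) from left to right, together with that arc.
Only copies of cut edges cross grid lines, so a vertical segment \(I\) carries at most \(b(I)\) portals.

\begin{definition}\label{def:frame}
Let \(\Sigma\) be a slab of width~\(D\), let \(p,q\in\delta\Z^2\), and let \(\rho\) be a positive multiple of~\(\delta\).
The \emph{rows} of \((\Sigma,p,q,\rho)\) are the portals on the left boundary of \(\Sigma\) within distance \(\rho\) of~\(p\).
Its \emph{columns} are the portals on the right boundary within distance \(\rho\) of~\(q\).
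The tuple is a \emph{frame} if it has a row and a column, and
\[\rho/\delta\le J-\log_2D\qquad\text{and}\qquad|q_y-p_y|\le|q_x-p_x|+\rho\,.\]
A row \(a\) and a column \(c\) form a \emph{link} if some route from \(a\) to \(c\) is within distance \(\rho\) of~\(pq\).
The link is \emph{confined} if such a route exists inside~\(\Sigma\), and \emph{trivial} if \(a\) and \(c\) are on the same arc.
\end{definition}

In a frame we have \(\rho\le D/4\).
Hence \(D/2\le q_x-p_x\le3D/2\), the slope of \(pq\) is at most \(3/2\) in absolute value, and \(\|p-q\|\le5D/2\).
Call a frame \emph{occupied} if a vertex of \(P\) lies within distance \(3D\) of~\(p\).
The route of a non-trivial link passes a node within distance \(\rho\) of~\(pq\), so a frame with such a link is occupied.

\begin{problem}\label{prob:sp}
Preprocess \(H\) so that, for an occupied frame, we can
\begin{enumerate}
\item given a set \(A\) of rows, list all columns that have a confined link to a row of~\(A\), each with one such row, and
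\item given a link, report a route for it that is close to~\(pq\).
\end{enumerate}
\end{problem}

\paragraph{Intuition.}
A single frame may have many rows and columns.
However, Lemma~\ref{lem:count} bounds the sum of the \emph{squared} numbers of portals, so we can afford one entry for every nearby pair of portals.
We cannot afford to store a route for each entry, so we store only where it first crosses the middle of the slab.

\paragraph{Data structure.}
We keep all occupied frames in a dictionary.
For each, we store its rows and columns from bottom to top, and the Boolean matrix \(M\) of its confined links.
For every link, confined or not, we also store a \emph{witness}.
If \(D>D_0\), fix a route and a matching for the link.
The witness is the portal \(z\) at which the route first meets the middle line of~\(\Sigma\), together with the point \(o\in\delta\Z^2\) nearest to the point of \(pq\) matched to~\(z\).
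If \(D=D_0\), the witness is a pointer into the predecessor tree of a sweep from the row, and we store this tree once per row of the frame.

\paragraph{Space.}
Fix~\(D\).
The rows and columns of occupied frames lie on \(D\)-sides within distance \(6D\) of a vertex, and there are \(\bO(n)\) such sides.
A row and a column of one frame are within distance \(3D\) of each other, and each such pair belongs to \(\tO(1)\) frames.
So the number of entries is \(\tO(\sum b(I)b(I'))\), summed over the pairs of these sides at distance at most~\(3D\).
Each side occurs in \(\bO(1)\) pairs and \(2b(I)b(I')\le b(I)^2+b(I')^2\), so this is \(\tO(n)\) by Lemma~\ref{lem:count}.

For \(D=D_0\), a portal \(a\) is a row of \(\tO(1)\) frames.
Each of its trees has size \(\bO(1+\sum b(I'))\), summed over the \(\delta\)-sides \(I'\) within distance \(4D_0=\tO(\delta)\) of~\(a\).
These sides, and the \(\delta\)-side containing~\(a\), lie within distance \(\tO(\delta)\) of a vertex.
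The same calculation with \(\delta\)-sides thus bounds the total size of the trees by \(\tO(n)\).

\paragraph{Construction.}
For \(D=U,U/2,\dots,D_0\), we list the edges that meet each \(D\)-cell within distance \(8D\) of a vertex, by filtering the list of the parent cell.
These lists have total size \(\tO(n)\) by Lemma~\ref{lem:count}.
They give us the portals and, with a nearest-neighbour structure on~\(V\), the occupied frames.

For each row of each occupied frame we run two sweeps along \(pq\), starting from that row at the time of~\(p\).
One sweep allows all nodes, and the other only the nodes in~\(\Sigma\).
By Lemma~\ref{lem:sweep}, the columns covered at the time of \(q\) give the links and the confined links, respectively.
To find the witnesses, we pass the first crossing of the middle line down the predecessor tree.

\begin{lemma}\label{lem:build}
All these sweeps take \(\tO(n^{3/2})\) time in total.
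\end{lemma}
\begin{proof}
Fix~\(D\).
Charge each arc handled by a sweep to the endpoint of its cut edge that lies in the same \(\delta\)-cell as its tail.
A vertex is charged at most \(3\lambda\) times per sweep, and only if it is within distance \(\rho+\sqrt2\delta\le3\rho\) of~\(pq\).

Fix a vertex \(v\) and a portal~\(a\).
We claim that \(v\) is charged in \(\tO(\psi_D(v))\) sweeps from~\(a\).
The slab is determined by~\(a\), and there are \(\tO(1)\) choices for \(p\), \(\rho\), and \(q_x\).
Let \(d\) be the distance from \(v\) to the left boundary of the slab, so \(\psi_D(v)\ge D/d\).
If \(d\le2\rho\), then the number of all choices for \(q_y\) is \(\bO(D/\delta)=\tO(D/d)\).
Otherwise \(|v_x-p_x|\ge d/2\), and the line \(pq\) passes within vertical distance \(6\rho\) of~\(v\).
This confines its slope to an interval of length \(24\rho/d\), which leaves \(\tO(1+D/d)\) choices for~\(q_y\).
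The claim follows.

A sweep that charges \(v\) starts within distance \(4D\) of~\(v\).
The possible rows thus lie on \(\bO(1)\) \(D\)-sides, and there are \(\tO(\sqrt n)\) of them by Lemma~\ref{lem:count}.
The total charge is \(\sum_v\tO(\sqrt n\,\psi_D(v))=\tO(n^{3/2})\) by Lemma~\ref{lem:shift}.
\end{proof}

\paragraph{Set query.}
For a frame with \(k\) rows and \(k'\) columns, we answer the first query of Problem~\ref{prob:sp} in \(\bO(kk')\) time by scanning~\(M\).

We can do better if \(P\) is plane.
Two crossing routes need not reach their common point at the same time, so we cannot simply exchange their ends.
But the route that arrives first can wait for the other.

\begin{lemma}\label{lem:switch}
Let \(P\) be plane, and consider rows \(a<a'\) and columns \(c<c'\) of a frame.
If \(M[a,c']=M[a',c]=1\), then \(M[a,c]=1\) or \(M[a',c']=1\).
\end{lemma}
\begin{proof}
Take confined routes for the two links, and replace each passage through a hub by the corresponding path in the spanning tree of its cluster.
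Every \(\delta\)-cell lies inside or outside \(\Sigma\), so we obtain two curves in \(P\cap\Sigma\).
Their endpoints alternate on the boundary of~\(\Sigma\), so they meet.

Suppose they meet in the interior of an edge~\(e\).
Since \(P\) is plane and the curves turn only at vertices, both contain all of \(e\cap\Sigma\).
If \(e\) had no endpoint in~\(\Sigma\), both curves would equal \(e\cap\Sigma\), contradicting \(a\ne a'\).
So in all cases they share a vertex, and both routes visit the hub \(w\) of its cluster.

The two matchings assign \(w\) to points \(o_1\) and \(o_2\) of~\(pq\), named so that \(o_1\) is not after~\(o_2\).
By~\eqref{eq:seg}, all of \(o_1o_2\) is within distance \(\rho\) of~\(w\).
Follow the route that belongs to \(o_1\) until~\(w\), wait there during \(o_1o_2\), and finish along the other route.
This gives a confined link from \(a\) to~\(c\) or from \(a'\) to~\(c'\).
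\end{proof}

So the rows of \(M\) form what Keszegh and Pálvölgyi~\cite{aba} call an ABA-free family.
We turn this into a totally monotone matrix.
For each column~\(c\), sort the rows lexicographically by their entries in column \(c\) and the later columns, breaking ties by the order of the rows.
Let \(R[a,c]\) be the rank of \(a\) in this order.
One pass of radix sort, from the last column to the first, computes \(R\) in \(\bO(kk')\) time, and we store it with~\(M\).

\begin{lemma}\label{lem:monotone}
If \(P\) is plane, a set query takes \(\tO(k+k')\) time.
\end{lemma}
\begin{proof}
Let \(a<a'\) and \(c<c'\).
We claim that \(R[a,c]<R[a',c]\) implies \(R[a,c']<R[a',c']\).
Otherwise there is a column \(f'\ge c'\) with \(M[a,f']=1\) and \(M[a',f']=0\).
Let \(f\) be the first column from \(c\) onwards in which the two rows differ.
Since \(R[a,c]<R[a',c]\), we have \(M[a,f]=0\) and \(M[a',f]=1\), and so \(f<f'\).
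This contradicts Lemma~\ref{lem:switch}.

It follows that the row of \(A\) with the highest rank is a non-decreasing function of the column.
We find it for the middle column by a scan, split \(A\) at that row, and recurse on both halves of the columns.
This takes \(\tO(k+k')\) time.
In each column, the row found has a~\(1\) if any row of \(A\) does.
\end{proof}

\paragraph{Reporting a route.}
For a trivial link we report the piece of the arc between the two portals, which is within distance \(\rho\) of \(pq\) by~\eqref{eq:seg}.
For a non-trivial link with \(D=D_0\) we follow the stored predecessors.
Otherwise, let \((z,o)\) be the witness, and let \(\Sigma_1\) and \(\Sigma_2\) be the two halves of the slab.
We recurse on \((a,z)\) in \((\Sigma_1,p,o,\rho+\delta)\) and on \((z,c)\) in \((\Sigma_2,o,q,\rho+\delta)\), and concatenate the results.

\begin{lemma}\label{lem:report}
This procedure reports a route from \(a\) to \(c\) within distance \(\rho+2g\delta\) of~\(pq\).
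If the route passes \(\nu\) nodes, it takes \(\tO(1+\nu)\) time.
\end{lemma}
\begin{proof}
Let \(o'\) be the point of \(pq\) matched to~\(z\).
Rounding \(o'\) to \(o\) changes each coordinate by at most \(\delta/2\).
The parts of the witnessed route before and after \(z\) are therefore within distance \(\rho+\delta\) of \(po\) and \(oq\), respectively.
The first inequality of Definition~\ref{def:frame} is preserved when \(D\) is halved and \(\rho\) grows by~\(\delta\).
The second holds for \(po'\) and \(o'q\) with~\(\rho\), and hence for \(po\) and \(oq\) with \(\rho+\delta\).
So both recursive calls concern links of frames, and these frames are stored unless the links are trivial.

The curve \(po\circ oq\) is within distance \(\delta\) of~\(pq\).
Each level of the recursion thus adds \(2\delta\) to the distance, and there are at most \(g\) levels.
The non-trivial links on one level produce disjoint parts of the output, each passing a node.
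This gives the time bound.
\end{proof}

We summarise this section as follows.

\begin{theorem}\label{thm:sp}
For each scale there is a data structure for Problem~\ref{prob:sp} of size \(\tO(n)\), built in \(\tO(n^{3/2})\) time.
A set query on a frame with \(k\) rows and \(k'\) columns takes \(\tO(kk')\) time, or \(\tO(k+k')\) time if \(P\) is plane.
Routes are reported as in Lemma~\ref{lem:report}.
\end{theorem}

\section{Map-Matching Segment Queries}\label{sec:segm}
We now move a set of states along an arbitrary segment.
Fix a scale \(\delta\) and a positive multiple \(r\) of \(\delta\) with \(r<J\delta/4\).
In this section and the next, freeness, covering, and sweeps refer to the threshold \(\rho=r+3\delta\).

\begin{problem}\label{prob:segm}
Given a segment \(s\) with time interval \([t_0,t_1]\) and a set \(S_0\) of free states at time~\(t_0\), at most one per arc, compute a set \(S_1\) of free states at time~\(t_1\), at most one per arc, such that
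\begin{enumerate}
\item if \(S_0\) covers a state \(\sigma\) at time \(t_0\), and \(\sigma\to_r\sigma'\) for a state \(\sigma'\) at time~\(t_1\), then \(S_1\) covers~\(\sigma'\); and
\item for each state of \(S_1\) we can report a route to it from a state of \(S_0\) within distance \(\rho+2g\delta\) of~\(s\).
\end{enumerate}
\end{problem}

\paragraph{Data structure.}
We build the structure of Theorem~\ref{thm:sp} for the four rotations of the plane, together with its grids, by multiples of a right angle.
We may then assume that \(s\) runs from left to right with slope in \([-1,1]\), and we use the \(x\)-coordinate as time.
If \(P\) is plane, let \(D_1=D_0\).
Otherwise, let \(D_1\) be the least power of two that is at least \(n^{1/3}D_0\).

\paragraph{Query.}
We maintain a growing set \(S\), initially \(S_0\).
If \(t_1-t_0\le5D_1\), we perform one sweep with all nodes allowed.

Otherwise, take the first and the last vertical line of \(\cL_{D_1}\) in the range \([t_0+D_1,t_1-D_1]\).
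Partition the region between them into maximal slabs.
There are \(h=\bO(g)\) of these, each of width at least~\(D_1\).
Let their boundaries be at \(x_0<\dots<x_h\), and let \(\Sigma_j\) be the slab between \(x_j\) and \(x_{j+1}\).
Define the time windows
\[T_0=[t_0,x_0+r]\,,\qquad T_j=[x_j-r,x_j+r]\quad(0<j<h)\,,\qquad T_h=[x_h-r,t_1]\,,\]
and let \(X_j\) be the set of nodes within distance \(r\) of \(s(T_j)\).
For \(j=0,\dots,h\), we sweep with \(X_j\) and then, if \(j<h\), \emph{jump} across~\(\Sigma_j\).

A jump tries all \(\tau,\tau'\in\delta\Z\) with \(|\tau-x_j|\le r+\delta\) and \(|\tau'-x_{j+1}|\le r+\delta\).
As \(r+\delta\le D_0/16\), we have \(t_0<\tau<\tau'<t_1\).
Round \(s(\tau)\) and \(s(\tau')\) to points \(p,q\in\delta\Z^2\).
Only the \(y\)-coordinates change, so
\begin{equation}\label{eq:round}
\fr(s[\tau,\tau'],pq)\le\delta/2\,.
\end{equation}
If \((\Sigma_j,p,q,r+2\delta)\) is an occupied frame, we perform a set query with the rows that \(S\) covers at time~\(\tau\).
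For every column returned, we add its state at time \(\tau'\) to~\(S\); this state is free by~\eqref{eq:round}.
We record the link and the state that covers its row.

In both cases, we finish by forming~\(S_1\).
For every arc that carries a state of~\(S\), it contains the state at the first point of the arc that is covered at time~\(t_1\), if there is such a point.

\paragraph{Correctness.}
We trace a state of \(S_1\) back to \(S_0\) through the recorded states.
Each step is either a move along one arc, matched within distance~\(\rho\), or a link.
By Lemma~\ref{lem:report} and~\eqref{eq:round}, a link yields a route within distance \(r+2\delta+2g\delta+\delta/2\) of its part of~\(s\).
This proves the second property of Problem~\ref{prob:segm}.
Note that rounding errors do not add up over different slabs.

\begin{lemma}\label{lem:complete}
The set \(S_1\) has the first property of Problem~\ref{prob:segm}.
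\end{lemma}
\begin{proof}
It suffices to show that the final \(S\) covers~\(\sigma'\).
If there is only one sweep, this is Lemma~\ref{lem:sweep}.
Otherwise, fix a route from \(\sigma\) to \(\sigma'\) and a matching with \(s\) of cost at most~\(r\).
Since \(r<D_1\), the route starts left of \(x_0\) and ends right of~\(x_h\).
Let \(c_j\) be its first visit to the line \(x=x_j\).
For \(j<h\), let \(a_j\) be its last visit to that line before~\(c_{j+1}\).
All these visits are portals, and the part from \(a_j\) to \(c_{j+1}\) stays in~\(\Sigma_j\).
Moreover, \(c_j\) and \(a_j\) are matched to times within \(r\) of~\(x_j\).

The parts from \(\sigma\) to \(a_0\), from \(c_j\) to \(a_j\) for \(0<j<h\), and from \(c_h\) to \(\sigma'\) are therefore matched within \(T_0\), \(T_j\), and \(T_h\), respectively.
They pass only nodes of the corresponding set~\(X_j\).
By Lemma~\ref{lem:sweep}, if the start of such a part is covered before its sweep, then its end is covered afterwards.

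It remains to treat the jumps.
Let \(a_j\) and \(c_{j+1}\) be matched to times \(t\) and~\(t'\), and suppose that \(a_j\) is covered at time~\(t\).
If both portals are on the same arc, then \(c_{j+1}\) is already covered at time~\(t'\).
Otherwise, round \(t\) up to \(\tau\in\delta\Z\) and \(t'\) down to \(\tau'\in\delta\Z\).
The jump tries this pair.
By~\eqref{eq:seg} and~\eqref{eq:round}, the part from \(a_j\) to \(c_{j+1}\) is within distance \(r+\sqrt2\delta+\delta/2\le r+2\delta\) of~\(pq\).
We also have \(r/\delta+2\le J-g\) and \(|q_y-p_y|\le|q_x-p_x|+\delta\).
Hence \((\Sigma_j,p,q,r+2\delta)\) is a frame, and \((a_j,c_{j+1})\) is a non-trivial confined link in it.
In particular, the frame is occupied.
The state of \(a_j\) at time \(\tau\ge t\) is free, and so it is covered.
The jump therefore adds \(c_{j+1}\) at time \(\tau'\le t'\), which covers \(c_{j+1}\) at time~\(t'\).
\end{proof}

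\paragraph{Running time analysis.}
By Lemma~\ref{lem:contract}, \(|S_0|=\tO(\sqrt n)\).
The nodes relevant to one sweep lie near a segment of length \(\bO(D_1)\), so they lie in \(\tO(D_1/\delta)\) \(\delta\)-cells.
By the same lemma, they are the tails of \(\tO(\sqrt{nD_1/\delta})\) arcs.

The rows of a queried frame lie on a segment of length \(\tO(\delta)\), shorter than~\(D_1\), on a line of \(\cL_{D_1}\), and so do its columns.
By Lemma~\ref{lem:count}, there are at most \(k=\tO(1+\sqrt{n\delta/D_1})\) of each.
We perform \(\tO(1)\) sweeps and set queries.
Each adds at most one state per arc, so a covering test takes \(\tO(1)\) time.

In general, the total time is \(\tO(\sqrt{nD_1/\delta}+k^2)\), and both terms are \(\tO(n^{2/3})\) by the choice of~\(D_1\).
If \(P\) is plane, the time is \(\tO(\sqrt{nD_1/\delta}+k)=\tO(\sqrt n)\).

\begin{theorem}\label{thm:segm}
For each scale there is a data structure of size \(\tO(n)\), built in \(\tO(n^{3/2})\) time, that solves Problem~\ref{prob:segm} in \(\tO(n^{2/3})\) time, or in \(\tO(\sqrt n)\) time if \(P\) is plane.
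A route that passes \(\nu\) nodes is reported in \(\tO(1+\nu)\) further time.
\end{theorem}

\section{General Map-Matching Queries}\label{sec:mmq}
We now handle a whole curve~\(Q\), from which we first remove repeated consecutive vertices.
We build the structure of Theorem~\ref{thm:segm} for all \(g+1\) scales.
For each scale, we also store one vertex from every non-empty \(\delta\)-cell.

\begin{lemma}\label{lem:decide}
For \(\delta\) and \(r\) as in Section~\ref{sec:segm}, there is a test that runs in \(\tO(mn^{2/3})\) time, or in \(\tO(m\sqrt n)\) time if \(P\) is plane, with two properties.
\begin{enumerate}
\item If \(\opt\le r-2\delta\), then it accepts.
\item If it accepts, then we can report a path within distance \(r+(2g+5)\delta\) of~\(Q\) in \(\tO(m+\ell)\) further time, where \(\ell\) is its number of edges.
\end{enumerate}
\end{lemma}
\begin{proof}
We first accept if one of the stored vertices is within distance \(r\) of all vertices of~\(Q\), and report that vertex as the path.
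Only \(\tO(1)\) cells near the start of \(Q\) need to be checked, so this takes \(\tO(m)\) time.
If \(\opt\le r-2\delta\) and some optimal path uses no cut edge, then that path lies in one cell, and the stored vertex of the cell passes this check.
This includes the case \(m=1\).

Otherwise, take all arcs that leave a hub within distance \(r\) of the start of~\(Q\), each with the state at its tail.
Starting from this set, apply Theorem~\ref{thm:segm} to the edges of \(Q\) in order.
Accept if the last set covers, at the end of~\(Q\), the head of an arc that enters a hub.

Suppose that \(\opt\le r-2\delta\) and an optimal path uses a cut edge.
Lemma~\ref{lem:contract} gives a hub-to-hub route within distance \(r\) of~\(Q\).
Split it at points matched to the vertices of~\(Q\).
By the first property of Problem~\ref{prob:segm} and induction, its state at every vertex of \(Q\) is covered, so we accept.

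If we accept, the second property, applied from the last edge to the first, gives a hub-to-hub route within distance \(r+3\delta+2g\delta\) of~\(Q\).
Lemma~\ref{lem:contract} turns it into a path, adding at most \(\sqrt2\delta\) to the distance.
The route passes \(\bO(\ell)\) nodes, which gives the reporting time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the test for all scales \(\delta\) and all \(r=i\delta\) with integer \(J/8\le i<J/4\).
There are \(\tO(1)\) such values of~\(r\), and each exceeds the previous one by at most its own scale.
The largest is accepted, since \(\opt\le\sqrt2U\).
Take the smallest accepted \(r=i\delta\), and let \(\hat r=r+(2g+5)\delta\).
We can report a path within distance \(\hat r\) of~\(Q\), so \(\opt\le\hat r\).

If \(r\) is the very first value, then \(\hat r=J/8+2g+5\le J/4\).
Otherwise the previous value was rejected, so \(\opt>r-3\delta\), and
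\[\frac{\hat r}{\opt}\le\frac{i+2g+5}{i-3}\le1+\frac{2g+8}{J/8-3}\le1+\frac{10g}{13g/\eps}\le1+\eps\,.\]
Thus \(\hat r\le\max\big((1+\eps)\opt,J/4\big)\), where \(J=\bO(\eps^{-1}\log U)\).

Now let \(U\) be the bound in the statement of the theorem.
Before preprocessing, we enlarge the input by the factor \((CU/\eps)^2\) for a large constant~\(C\).
This does not affect the density or the \(\tO\)-bounds.
In the original units, the guarantee becomes \(\hat r\le\max((1+\eps)\opt,\eta)\) with \(\eta<1/(2U)\).
This proves the claim about real coordinates made in Section~\ref{sec:intro}.

By Alt and Godau~\cite{altgodau}, the Fréchet distance of two polygonal curves is the distance between two vertices, the distance from a vertex to an edge, or the common distance from two distinct vertices to some point.
For integer coordinates in \([0,U]\), each such value is zero or at least \(1/(2U)\).
So if \(\hat r<1/(2U)\), the reported path has distance zero, and we return zero.
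Otherwise \(\hat r\le(1+\eps)\opt\), and we return~\(\hat r\).
The time and space bounds follow from Lemma~\ref{lem:shift}, Theorem~\ref{thm:segm}, and Lemma~\ref{lem:decide}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
We use two hypotheses.
The \emph{Orthogonal Vectors Hypothesis}, in its moderate-dimension form~\cite{abdn}, concerns two lists of \(N\) Boolean vectors of dimension \(\lceil N^\eta\rceil\).
It states that there are no constants \(\eta,\gamma>0\) for which one can decide in \(\bO(N^{2-\gamma})\) time whether the lists contain an orthogonal pair, one vector from each.
The \emph{combinatorial clique conjecture}~\cite{abv} states that for no \(K\ge3\) and \(\gamma>0\) can a combinatorial algorithm detect a \(K\)-clique in an \(N\)-vertex graph in \(\bO(N^{K-\gamma})\) time.
As usual, `combinatorial' informally excludes fast matrix multiplication and similar algebraic methods; our data structure and our reductions use none.
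We do not rely on the Exponential Time Hypothesis or its strong form, whose refutation was recently announced~\cite{eth}.

Both bounds come from one construction, with the following guarantee.

\begin{lemma}\label{lem:embed}
Fix \(\alpha\ge1\) and let \(a_1,\dots,a_k\in\{0,1\}^d\).
In each of the cases below there is an \(\bO(1)\)-low-density graph \(P\) and a number~\(Y\), and for every non-empty list \(W\) of vectors in \(\{0,1\}^d\) there is a curve \(Q_W\) with \(\Theta(d|W|)\) vertices, such that \(\opt\le Y\) if \(W\) is \emph{positive} and \(\opt>\alpha Y\) otherwise.
\begin{enumerate}
\item The graph is plane and has complexity \(\Theta(dk^2)\).
The list is positive if some \(w\in W\) is orthogonal to some~\(a_i\).
\item We are also given \(B\subseteq\{1,\dots,k\}^2\), we have \(d\le k\), and the graph has complexity \(\Theta(k^3)\).
The list is positive if some \(w\in W\) is orthogonal to both \(a_i\) and \(a_j\) for some \((i,j)\in B\).
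\end{enumerate}
The coordinates are polynomially bounded integers, and \(P\) and \(Q_W\) can be built in time linear in their size.
\end{lemma}

\paragraph{Intuition.}
The graph is a long thin bundle of wires.
A path can imitate a zigzag of the query on a straight wire, by turning at vertices.
But a wire that is itself folded cannot follow a straight query.
This difference lets a wire test orthogonality without any branching.

\paragraph{The graph.}
Let \(Y=18k+6\), and let \(u\) be the least even integer above \(2\alpha Y\).
We divide the plane, starting at \(x=0\), into vertical \emph{blocks} of width~\(4u\).
In a block that starts at~\(x\), the \emph{straight piece} at height \(y\) is the segment from \((x,y)\) to \((x+4u,y)\).
The \emph{folded piece} joins the same endpoints through
\[(x+2u,y),\ (x+2u,y+2),\ (x+u,y+2),\ (x+u,y+4),\ (x+3u,y+4),\ (x+3u,y)\,.\]
A \emph{test wire} for a vector \(a\) runs through \(d\) consecutive blocks, and its \(l\)th piece is folded exactly if \(a[l]=1\).

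In case~1, let \(L=4du\).
The \emph{network} consists of a test wire for each \(a_i\) at height~\(6i\), from \(x=0\) to \(x=L\).

In case~2, let \(L=4(2d+k)u\), so there are \(d\) first blocks, \(k\) middle blocks, and \(d\) last blocks.
\emph{Input wire}~\(i\), at height~\(6i\), is a test wire for \(a_i\) in the first blocks and continues straight to the end of the middle blocks.
\emph{Output wire}~\(j\), at height \(6(k+j)\), runs straight through the middle blocks and continues as a test wire for \(a_j\) in the last blocks.
Each \((i,j)\in B\) gets a \emph{connector} in middle block number \((j-i)\bmod k\), counting from zero.
If that block starts at~\(x\), the connector leaves input wire \(i\) at \(x+2i-1\), goes up to height \(6(2k+i)\), goes right by~\(2u\), and goes down to output wire~\(j\).
The wires and connectors form the network.
Connectors in one block have different~\(i\), so they use different columns and heights.

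In both cases we add a \emph{left rail} from \((0,0)\) to \((0,Y-2)\) and a \emph{right rail} from \((L,2)\) to \((L,Y)\), attached to the wires that end on them.
We also add a \emph{lower lane} from \((-u,0)\) to \((L,0)\), attached to the left rail, and an \emph{upper lane} from \((0,Y)\) to \((L+u,Y)\), attached to the right rail.

On the vertical parts of connectors, we place vertices at both ends and at all odd heights.
Everywhere else, we place them at the points with two even coordinates.
A connector is thus joined to wires only at its two ends.
All edges have length at most~\(2\), and a unit disk meets \(\bO(1)\) edges, so the density is constant.
In case~1 there are no crossings.
Since \(u=\Theta(k)\), the complexity is as stated.
A translation by \(u\) makes all coordinates non-negative.

\paragraph{The query.}
The curve \(Q_W\) lies on the \(x\)-axis.
The \emph{pass} for \(w\) goes from \(0\) to~\(L\).
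In a block that starts at \(x\) and tests coordinate~\(l\), it visits \(x,\ x+2u,\ x+u,\ x+4u\) if \(w[l]=0\), and goes straight if \(w[l]=1\).
It crosses all middle blocks in one segment.
The curve starts at~\(-u\), makes the passes for all \(w\in W\), joined by straight \emph{returns} from \(L\) to~\(0\), and ends at \(L+u\).

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Let \(W\) be positive because of~\(w\).
All heights lie in \([0,Y]\), so it suffices to find a path that can keep the same \(x\)-coordinate as the query.
It follows the query on the lower lane until the pass for~\(w\), and climbs the left rail to wire~\(i\).
It follows the pass along that wire and, in case~2, along the connector \((i,j)\) and output wire~\(j\).
This is possible, since straight pieces have vertices at all multiples of~\(u\), and folded pieces occur only where \(w[l]=0\).
The path then climbs the right rail and follows the rest of the query on the upper lane.

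Conversely, fix a path and a matching of cost at most \(\alpha Y<u/2\).
The path starts on the lower lane and ends on the upper lane.
Consider its part that ends with the first visit to the right rail and starts with the last earlier visit to the left rail.
This part lies in the network.
Within it, take the first moment at which the query is at \(L-u/2\), and the last earlier moment at which the query is at~\(u/2\).
Between these moments the query visits neither \(0\) nor~\(L\), and it moves right overall, so it stays in the pass for one vector~\(w\).
Let \(\pi\) be the part of the path between the two moments.
It starts at \(x<u\), so before all bends of some wire~\(i\), and it ends at \(x>L-u\), so after all bends of some wire~\(j\).
In case~1, \(i=j\).

During a pass, the query is never more than \(u\) to the left of an earlier position.
Hence \(\pi\) is never \(2u\) to the left of an earlier position, and it cannot run through a connector from the output end to the input end.
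In case~2 it therefore changes wires exactly once, which shows that \((i,j)\in B\).

Finally, \(\pi\) traverses every folded piece of wires \(i\) and~\(j\).
If the block of such a piece starts at~\(x\), then \(\pi\) visits its bend at \(x+2u\) and later its bend at \(x+u\).
So the query is in \((x+3u/2,x+5u/2)\) and later in \((x+u/2,x+3u/2)\).
The pass is thus not straight in this block, and \(w[l]=0\) for the coordinate \(l\) tested there.
So \(w\) is orthogonal to \(a_i\) and~\(a_j\), and \(W\) is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let the preprocessing time be \(\bO(n^c)\) with \(c\ge1\), let \(c'=\max(c,\beta)\), and assume \(\gamma<1/2\).
By Lemma~\ref{lem:embed}, one \(\alpha\)-approximate query decides whether a list is positive.
In both reductions we have \(d=\bO(n^\beta)\).
We split a long list into batches of \(\lceil n^\beta/d\rceil\) vectors, padding the last batch by repetition, so that each query has \(\Theta(n^\beta)\) vertices.

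For the first part, let \(\theta=1/(6c')\) and \(\eta=\theta\min(\beta,\gamma)\).
Take two lists of \(N\) vectors of dimension \(d=\lceil N^\eta\rceil\).
Split the first into groups of \(k=\lceil N^\theta\rceil\) vectors, again with padding.
For each group, preprocess the plane graph of Lemma~\ref{lem:embed} and query it with all batches of the second list.
Here \(n=\Theta(dk^2)=\bO(N^{3\theta})\), so \(n^c\) and \(n^\beta\) are \(\bO(\sqrt N)\).
The queries for one group have \(\bO(dN)\) vertices in total.
The overall time is
\[\bO\Big(\frac Nk\big(\sqrt N+dN(dk^2)^{1/2-\gamma}\big)\Big)=\bO\big(N^{3/2}+N^2d^{3/2}k^{-2\gamma}\big)=\bO\big(N^{2-\theta\gamma/2}\big)\,,\]
which contradicts the Orthogonal Vectors Hypothesis.

For the second part, choose integers \(h\ge\max(1/\beta,1/\gamma)\) and \(K\ge3hc'+2h+1\).
Let \(G\) be a graph with \(N\) vertices, and set \(d=N\) and \(k=N^h\).
For each \(h\)-tuple \(T\) of vertices, define \(a_T\) by \(a_T[v]=0\) exactly if \(v\) is adjacent to all entries of~\(T\).
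Let \(B\) consist of the pairs of tuples whose entries together form a \(2h\)-clique.
Let \(W\) list the indicator vectors of all \((K-2h)\)-cliques; if there are none, \(G\) has no \(K\)-clique.
Then \(W\) is positive if and only if \(G\) has a \(K\)-clique.

The graph of Lemma~\ref{lem:embed} has complexity \(n=\Theta(N^{3h})\).
Preprocessing it and listing \(W\) take \(\bO(N^{K-1})\) time.
The queries have \(\bO(N^{K-2h+1})\) vertices in total, so they take
\[\bO\big(N^{K-2h+1}\cdot N^{2h-3h\gamma}\big)=\bO(N^{K-2})\]
time.
We have detected a \(K\)-clique in \(\bO(N^{K-1})\) time, combinatorially if the data structure is combinatorial.
\end{proof}

\section{Conclusion}\label{sec:concl}
Low density by itself supports approximate map-matching queries in near-linear space and in time sublinear in the size of the map.
The cost per query vertex is \(\tO(\sqrt n)\) for plane graphs and \(\tO(n^{2/3})\) in general.
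The first exponent is optimal under the Orthogonal Vectors Hypothesis, and the second is optimal among combinatorial methods under the clique conjecture.

For unrestricted algorithms on graphs with crossings, the exponent lies between \(1/2\) and \(2/3\) under the first hypothesis.
Our hard instances resemble dense automata, and Jin~\cite{jin} recently showed that fast matrix multiplication speeds up their simulation.
Can it also speed up long map-matching queries?
The hard instances have very many crossings, while real road networks have few~\cite{eg}, so it would be useful to know how many crossings a query time of \(\tO(m\sqrt n)\) can tolerate.

Three further questions concern the model.
We do not know how to remove the dependence on the range of the coordinates.
Our contraction needs undirected edges, which leaves one-way streets open.
Finally, as in~\cite{bbgpw,gsw}, the value of \(\eps\) is fixed during preprocessing.

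\end{document}
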